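# Simple Hardness Proofs for Polyamorous Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyamorous Scheduling asks for an infinite sequence of matchings in an edge-weighted graph that keeps every weighted waiting time small. Gąsieniec, Smith and Wild showed that approximation ratios below $4/3$ are impossible unless P = NP. They give a long reduction from satisfiability, which reaches $13/12$, and a short deduction of $4/3$ from Holyer's theorem on edge colouring.

We prove the $4/3$ bound in two paragraphs, without Holyer's theorem. The only gadget is a triangle, and the only outside fact is that vertex 3-colouring is NP-hard. The same idea, with a path in place of the triangle, gives a one-page proof from 3SAT of the stronger bound $3/2$. This bound holds even for bipartite graphs with maximum degree 3 and weights 1 and 2, where it is tight.

**Keywords:** periodic scheduling, Polyamorous Scheduling, hardness of approximation, graph colouring

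## 1 Introduction

A group of people wants to arrange regular meetings between its couples. Nobody can attend two meetings on the same day, and some couples tolerate separation better than others. How long must they be kept waiting?

We start with an example. Ana, Ben and Cam form a *triad*: any two of them are a couple, and each couple wants to meet at least once in every three days. Only one of the three couples can meet on any day, so they must follow a strict rotation. Each person is then free on every third day, and no two of them are free together.

Now suppose that Cam has a further partner, Dee, who belongs to a second triad. However patient Cam and Dee are, they can only ever meet if their free days coincide. So if we call a person's free day their *colour*, a triad says "these colours differ" and a relationship between triads says "these colours agree". These two constraints suffice to express graph colouring.

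### 1.1 Formal Problem Statement

We use the model of Gąsieniec, Smith and Wild [5].

**Definition 1.1 (Optimisation Polyamorous Scheduling, OPS).** An instance, or *polycule*, is a simple graph $(P,R)$ of *persons* and *relationships*, with *growth rates* $g:R\to\mathbb R_{>0}$. A *schedule* $S$ assigns a matching $S(t)\subseteq R$ to each day $t\in\mathbb N_0$.

The *recurrence time* $r(e)$ is the least $r\ge1$ such that $e$ is scheduled in every window of $r$ consecutive days, or $\infty$ if there is no such $r$. The goal is to minimise the *heat*
$$h(S)=\max_{e\in R}\; g(e)\,r(e).$$
We write $h^*$ for the optimal heat.

A *$\rho$-approximation* returns a schedule of heat at most $\rho h^*$. Its output format is immaterial, provided that the first three days can be read in polynomial time.

### 1.2 Related Work

The paper that introduced OPS [5] proves two inapproximability theorems (we use the numbering of its arXiv version). Its Theorem 1.3 excludes ratios below $13/12$. The reduction uses a global clock, variable and clause gadgets, three kinds of duplicators, slot splitters, a sorting network and tension gadgets. Biktairov et al. [2] extend this bound to bipartite polycules.

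Theorem 1.4 of [5] excludes ratios below $4/3$, by observing that unweighted OPS is edge colouring. To our knowledge, this was both the strongest bound and the simplest proof. The deduction is short because the work is done by Holyer's theorem [6], that 3-edge-colouring cubic graphs is NP-hard. Holyer's proof is itself a gadget reduction from 3SAT. It encodes truth values by pairs of edges, analyses an inverting component with a parity lemma, and assembles variable and clause components from such inverters.

On the algorithmic side, Biktairov et al. [2] give a $5.24$-approximation, which Agarwal [1] improves to $4$. On stars, OPS is Bamboo Garden Trimming, the optimisation version of Pinwheel Scheduling. The latter is now known to be NP-hard [8] and indeed PSPACE-complete [3]. These results give no constant gap, since Bamboo Garden Trimming has an approximation scheme [8].

We borrow two ideas. Storing a value as a residue class of days, held in place by tight frequencies, is the idea behind the variable gadgets of [5]. Our clause test in Section 4 is a periodic analogue of the one that Williamson et al. [10] use for open shops. There, three unit operations do not fit into one half of a schedule of length 4. Here, the odd and the even days play the role of the two halves.

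### 1.3 Our Results

Our main contribution is a new proof of the following theorem. It is Theorem 1.4 of [5], and it implies Theorem 1.3 of that paper.

**Theorem 1.2 (Hardness of approximation).** *If OPS has a polynomial-time $\rho$-approximation for some $\rho<4/3$, then P = NP.*

The proof (Section 3) formalises the example above. It needs no clock and no duplicators, because an ordinary relationship already copies a colour from one triad to the next.

Using two residue classes instead of three gives a stronger statement. Its proof (Section 4) is slightly longer, but it relies on nothing beyond the NP-hardness of 3SAT.

**Theorem 1.3 (Bipartite hardness of approximation).** *If OPS has a polynomial-time $\rho$-approximation for some $\rho<3/2$, then P = NP. This holds even for bipartite polycules with maximum degree 3 and growth rates in $\{1,2\}$.*

To our knowledge, this improves the best general bound from $4/3$ and the best bipartite bound from $13/12$. Edge colouring alone cannot give it, since unweighted bipartite instances are solvable in polynomial time.

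## 2 Preliminaries

We use two textbook facts: 3SAT is NP-hard [7], and so is deciding whether the vertices of a graph can be properly coloured with three colours [4].

All our growth rates are 1 or 2. We call an edge *light* if its growth rate is 1, and *heavy* if it is 2. Two distinct edges *conflict* if they share a person. Both reductions rest on one observation.

**Lemma 2.1 (Rotation).** *Suppose that $k$ pairwise conflicting edges all have recurrence time at most $k$. Then each is scheduled on exactly the days of one residue class modulo $k$, and these $k$ classes are distinct.*

*Proof.* Any $k$ consecutive days contain all $k$ edges, at most one per day. So they contain each edge exactly once. Comparing the windows that start on days $t$ and $t+1$ shows that days $t$ and $t+k$ carry the same edge. ∎

## 3 Inapproximability

In this section we prove Theorem 1.2. Let $G=(V,E)$ be a graph, without loss of generality without isolated vertices.

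### 3.1 The Reduction

**Definition 3.1 (The polycule $\mathcal P_G$).**

1. **Triads.** For each edge $e=uv$ of $G$, create three persons $u_e,v_e,z_e$ and join them pairwise by heavy edges.
2. **Paths.** For each vertex $v$ of $G$, join its *copies* $v_e$ (where $e\ni v$) into a path of light edges, in any order.

```
       z_e               z_f
      //  \\            //  \\
   u_e ==== v_e ---- v_f ==== w_f
```

*Figure 1. The polycule $\mathcal P_G$ for a graph with two edges $e=uv$ and $f=vw$. Double lines are heavy edges.*

### 3.2 Correctness Proof of Reduction

**Lemma 3.2 (Triad schedules).**

(a) *If $G$ is 3-colourable, then $\mathcal P_G$ has a schedule of heat at most 6.*

(b) *If $\mathcal P_G$ has a schedule of heat less than 8, then $G$ is 3-colourable, and a colouring can be read off the first three days.*

*Proof.* (a) Take a proper colouring $c:V\to\mathbb Z_3$. Give each copy of $v$ the colour $c(v)$, and give $z_e$ the colour still missing from its triad. On day $t$, let the two members of each triad whose colour is not $t \bmod 3$ meet. Then every heavy edge has recurrence time 3, and all copies of $v$ are free on the days $t\equiv c(v) \pmod 3$. Use these days alternately for the odd-numbered and the even-numbered edges of the path of $v$. Every light edge then has recurrence time 6, so the heat is 6.

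(b) Every heavy edge has recurrence time at most 3, so Lemma 2.1 applies to each triad. A person therefore meets inside their triad on all days except those of one residue class modulo 3, namely the class of the opposite edge. Call this class the person's colour. It is visible in the first three days, and the members of a triad have distinct colours. Two consecutive copies of a vertex $v$ meet on some day, since the heat is finite. On that day neither meets inside their triad, so they have the same colour. Hence all copies of $v$ share a colour $c(v)$, and the triad of each edge $uv$ gives $c(u)\ne c(v)$. ∎

*Proof of Theorem 1.2.* Build $\mathcal P_G$, which has $3|E|$ persons, and run the $\rho$-approximation on it. If $G$ is 3-colourable, the resulting schedule has heat at most $6\rho<8$, so its first three days give a proper colouring. Checking whether they do thus decides 3-colourability in polynomial time. ∎

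**Remark 3.3 (Why weights help).** In plain 3-edge-colouring, no colourable gadget can force three pendant edges to have the same colour. Indeed, swapping two colours along the maximal two-coloured path that starts at one of them changes that edge and at most one of the other two. So a colour cannot simply be fanned out. In OPS, a light edge compares the free days of its endpoints without using them all up, and so a path of light edges makes arbitrarily many copies.

## 4 Bipartite Poly Scheduling

We now prove Theorem 1.3, without using Section 3. Two conflicting heavy edges take the place of the triad, and they store one bit by alternating between odd and even days.

### 4.1 Not-All-Equal Clauses

An instance $\varphi$ of *NAE-3SAT* is a list of *clauses*, each a triple of literals, with repetitions allowed. A 0/1 assignment is *good* if no clause has three literals of the same value.

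For completeness, we recall the standard reduction from 3SAT. Replace each disjunction $a\vee b\vee c$ by the triples $(a,b,z)$ and $(\bar z,c,w)$, where $z$ is a fresh variable and $w$ is one further variable shared by all clauses. A satisfying assignment becomes good on setting $w=0$ and $z=\neg(a\vee b)$. Conversely, the complement of a good assignment is good, so we may assume $w=0$. Then $a=b=c=0$ would force both $z=1$ and $z=0$, so every disjunction is satisfied.

### 4.2 The Reduction

**Definition 4.1 (The polycule $\mathcal P_\varphi$).**

1. **Variables.** For a variable $x$ with $k$ occurrences in $\varphi$, numbered $0,\dots,k-1$, create a path of persons $x_0,\dots,x_{6k-1}$. Its edge $e^x_i=x_{i-1}x_i$ is light if $3\mid i$, and heavy otherwise.
2. **Clauses.** For each clause, create one person with three light *clause edges*, one per literal. If the literal is occurrence $j$ of $x$, its edge leads to $x_{6j}$ when the literal is $x$, and to $x_{6j+2}$ when it is $\bar x$.

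```
   0    1    0    1    0    1    0    1    0    1     0
x0===x1===x2---x3===x4===x5---x6===x7===x8---x9===x10===x11
|                                       |
| 1                                     | 0
C                                       D
```

*Figure 2. A variable that occurs as $x$ in clause $C$ and as $\bar x$ in clause $D$. The labels are the parities of the days on which the edges are scheduled when $x$ is true.*

For $m$ clauses, $\mathcal P_\varphi$ has $19m$ persons and maximum degree 3. It is bipartite, since every edge has exactly one endpoint among the $x_i$ with even $i$.

Call a labelling $\pi:R\to\{0,1\}$ *alternating* if every heavy edge has a different label from all edges it conflicts with.

**Lemma 4.2 (Labellings are assignments).** *A labelling $\pi$ is alternating if and only if there is an assignment $v$ such that $\pi(e^x_i)\equiv v(x)+i \pmod 2$ for all path edges, and every clause edge is labelled with the value of its literal under $v$.*

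*Proof.* Of any two consecutive path edges, at least one is heavy. So the condition on path edges says exactly that the labels alternate along each path, that is, $\pi(e^x_i)\equiv v(x)+i$ for some bit $v(x)$. A clause edge conflicts with exactly one heavy edge. For a literal $x$ this is some $e^x_{6j+1}$, with label $1-v(x)$. For a literal $\bar x$ it is some $e^x_{6j+2}$, with label $v(x)$. In both cases, having the opposite label means carrying the value of the literal. ∎

### 4.3 Correctness Proof of Reduction

**Lemma 4.3 (Path schedules).**

(a) *If $\varphi$ has a good assignment, then $\mathcal P_\varphi$ has a schedule of heat at most 4.*

(b) *If $\mathcal P_\varphi$ has a schedule $S$ of heat less than 6, then setting $v(x)=1$ exactly when $e^x_1\in S(0)$ gives a good assignment.*

*Proof.* (a) Let $\pi$ be the alternating labelling of a good assignment. Schedule each heavy edge $e$ on all days of parity $\pi(e)$.

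For $b\in\{0,1\}$, consider the light edges with label $b$. No person lies on three of them: a path person has at most two light edges, and the three edges of a clause do not all have the same label. As the graph is bipartite, these edges form disjoint paths and even cycles, so they split into two matchings. Schedule one matching on the days $t\equiv b$ and the other on the days $t\equiv b+2 \pmod 4$.

Since $\pi$ is alternating, no heavy edge shares a day with a conflicting edge. Heavy edges have recurrence time 2 and light edges have recurrence time 4, so the heat is 4.

(b) Heavy edges have recurrence time at most 2, and light edges at most 5. The heavy edges come in conflicting pairs $e^x_{3i+1},e^x_{3i+2}$, so by Lemma 2.1 each occupies exactly the days of one parity. Every light edge conflicts with a heavy edge, and is therefore confined to the other parity. Label each edge with the parity of its days. This labelling is alternating, because a heavy edge uses *all* days of its parity. Lemma 4.2 gives an assignment $v$, with $v(x)=1$ exactly when $e^x_1\in S(0)$.

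Suppose that all literals of some clause have the same value $b$. Its three edges are then confined to days of parity $b$, and each must occur among the five days $b+1,\dots,b+5$. Only $b+2$ and $b+4$ have the right parity, and two days cannot hold three pairwise conflicting edges. Hence $v$ is good. ∎

*Proof of Theorem 1.3.* Run the $\rho$-approximation on $\mathcal P_\varphi$. If $\varphi$ has a good assignment, the resulting schedule has heat at most $4\rho<6$, so day 0 gives a good assignment. Checking whether it does decides NAE-3SAT, and hence 3SAT, in polynomial time. ∎

**Remark 4.4 (Tightness).** The ratio $3/2$ is achievable for the polycules of Theorem 1.3. By Kőnig's theorem [9], a bipartite graph of maximum degree $\Delta$ splits into $\Delta$ matchings, which can be found in polynomial time. Schedule them in rotation, separately in each connected component. If all growth rates in a component are equal, this is optimal, as a person of degree $\Delta$ shows. Otherwise some heavy edge conflicts with another edge and cannot be scheduled daily. Then $h^*\ge4$, while the rotation has heat at most $2\cdot3=6$.

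## 5 Open Problems & Future Directions

Unless P = NP, the best polynomial-time ratio for OPS lies between $3/2$ and the ratio $4$ of [1]. Our reductions need a forced rotation, and Lemma 2.1 no longer provides one once an edge meant to recur every two days may wait for three. A bound above $3/2$ therefore seems to need a different mechanism. By Remark 4.4, it also needs a wider class of instances.

Our polycules contain many cycles, whereas stars admit an approximation scheme [8]. We do not know whether trees admit one as well.
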